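# Short proofs for angle-monotone graphs: recognition, width 120°, and local routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonichon, Bose, Carmi, Kostitsyna, Lubiw and Verdonschot proved that angle-monotone graphs can be recognized in polynomial time, that the half-θ₆-graph is angle-monotone of width 120°, and that a local routing rule has ratio exactly 1+√2 on Gabriel triangulations. We give simpler, self-contained proofs of all three results. Recognition reduces to directed reachability. The width bound follows from a short induction on coordinates. The routing bound follows by folding the route along the source–target line and projecting it onto one direction.

## 1. Introduction

A geometric graph has points of the plane as vertices and straight segments as edges. For γ < 180°, a directed path has *width at most γ* if all its edge vectors lie in one closed wedge of angle γ. A graph is *angle-monotone of width γ* if every two vertices are joined by such a path. The case γ = 90° was introduced by Dehkordi, Frati and Gudmundsson [5]. A *Gabriel triangulation* is a triangulation of a point set with no obtuse angle.

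The paper of Bonichon et al. [2] has three principal results, which are independent of one another. We prove each of them. The half-θ₆-graph and the routing rule are defined in Sections 3 and 4.

**Theorem A** ([2, Section 2]). *For every γ < 180°, one can decide in time O(nm²) whether a geometric graph with n vertices and m edges is angle-monotone of width γ.*

In [2] the time is O(nm²) for γ = 90° and O(n²m²) for general γ.

**Theorem B** ([2, Theorem 1]). *The half-θ₆-graph is angle-monotone of width 120°. Hence every finite point set is the vertex set of a plane graph that is angle-monotone of width 120°.*

**Theorem C** ([2, Theorems 2 and 3]). *In a triangulation whose angles are all at most α < 120°, angle routing goes from s to t along a path of length at most ρ(α)|st|, where*

$$\rho(\alpha)=\frac{\cos(\alpha/4)}{\cos(3\alpha/4)}=\frac{\sin\alpha+\sin(\alpha/2)}{\sin(3\alpha/2)}.$$

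*The bound is tight for 90° ≤ α < 120°. In particular, the routing ratio on Gabriel triangulations is exactly ρ(90°) = 1+√2.*

We do not revisit the supplementary lower bounds [2, Theorems 4–6].

### Previous proofs and what is new

The proofs described below are the simplest earlier ones known to me.

**Recognition.** The algorithm of [2] stores at each vertex a list of pairs of extreme edge directions and propagates the lists in order of distance from the source. It needs an inductive invariant, a pruning rule, and a slower variant for general γ.

We fix the wedge first, after which ordinary graph search suffices for every γ. This device is not new in itself. It is the threshold idea of balanced optimization [8], and critical directions are used in [9, 10] to recognize graphs whose monotone paths all share one coordinate frame. Our contribution is to apply it to this problem. We also give a one-line recurrence that lowers the time to O(n²m).

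**Width 120°.** Following an idea of Angelini [1], the proof in [2] shows that two canonical paths share a vertex. It builds a separator from one path and a cone, finds where the other path last lies on one side of it, and argues with empty triangles. Lubiw and Mondal [7] extend the result to other triangle shapes by a very similar proof. Bose, Fagerberg, van Renssen and Verdonschot [4] prove the related stretch bound by induction on canonical triangles. They use a three-part hypothesis about empty regions and three cases for the position of the next vertex.

We use the same two paths as [2] and the same first step as [4]. The new observation is that the symmetric statement "two paths of different colours meet" carries the induction without any strengthening. No separator, auxiliary region or case analysis on positions is needed.

**Routing.** For Gabriel triangulations, [2] first shows that the route is x-monotone. It then charges the horizontal and vertical displacements of two classes of steps against each other. For larger α it gives a proof sketch. Tightness is shown by six-point figures.

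Our one-step lemma records the same geometric facts as [2]. The new observation is that *the folded route is itself angle-monotone*, of width 3α/2. One projection then proves the bound for every α, and four points show tightness.

None of the proofs below relies on a cited result.

## 2. Recognition

As in [2], comparing angles takes constant time.

**Proof of Theorem A.** If m < n−1, the graph is disconnected and we reject. Otherwise, replace each edge by its two orientations. For each directed edge e, let $W_e$ be the closed wedge swept by turning the vector of e counterclockwise through γ. Let $D_e$ be the digraph formed by the directed edges whose vectors lie in $W_e$.

Every directed path of $D_e$ has width at most γ. Conversely, a path of width at most γ is a directed path of $D_e$, where e is its most clockwise edge.

So run a breadth-first search from every vertex in every $D_e$. Accept exactly when, for every pair (u,v), some search from u reaches v. There are 2mn searches, each taking time O(m). ∎

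The next proposition is not needed for Theorem A. It gives a better bound when m grows faster than n.

**Proposition 1.** *The same problem can be solved in time O(n²m).*

**Proof.** List each directed edge twice, once with its angle θ ∈ [0°,360°) and once with θ+360°. Sort the list as $e_1,\dots,e_{4m}$, with angles $\theta_1\le\dots\le\theta_{4m}$. A path has width at most γ exactly when all its edges occur in a block $e_j,\dots,e_k$ with $\theta_k-\theta_j\le\gamma$.

For u ≠ v and 0 ≤ k ≤ 4m, let $L_k(u,v)$ be the largest j such that $e_j,\dots,e_k$ contain a path from u to v, or −∞ if there is none. Put $L_k(u,u)=+\infty$. A path uses $e_k=(a,b)$ at most once, and every walk contains a path with the same ends. Therefore

$$L_k(u,v)=\max\Big\{L_{k-1}(u,v),\ \min\{L_{k-1}(u,a),\ k,\ L_{k-1}(b,v)\}\Big\}.$$

This computes all the values in time O(n²m). Distinct vertices u and v are joined by a path of width at most γ exactly when, for some k, the index $j=L_k(u,v)$ is finite and $\theta_k-\theta_j\le\gamma$. ∎

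## 3. The half-θ₆-graph

Let $b_1,b_2,b_3$ be the unit vectors at angles 90°, 210° and 330°. Give each point p the three coordinates $p_i=p\cdot b_i$, which sum to zero. The open 60° cone with apex u and bisector $b_i$ is

$$C_i(u)=\{p:\ p_k<u_k\text{ for both }k\ne i\}.$$

Let P be a finite point set. As in [2], assume that no two points lie on a line parallel to a cone boundary. Equivalently, no two points agree in any coordinate. Rotating the axes achieves this for any P. For distinct u,v ∈ P, either v−u or u−v then has two negative coordinates, so one of the two points lies in a cone of the other.

If $P\cap C_i(u)$ is nonempty, its point with the smallest i-th coordinate is the *i-successor* of u. The *half-θ₆-graph* [3] joins every point to its successors. Let $\pi_i(u)$ be the path that starts at u and follows i-successors for as long as possible. By the definition of the cones:

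(∗) *Along $\pi_i(u)$, coordinate i increases and the other two coordinates decrease.*

**Lemma 2.** *For all u,v ∈ P there are i ≠ j such that $\pi_i(u)$ and $\pi_j(v)$ share a vertex.*

**Proof.** We use induction on $h(u,v)=\sum_k\max(u_k,v_k)$, which takes finitely many values. The case u = v is trivial. Otherwise assume by symmetry that $v\in C_1(u)$, and let w be the 1-successor of u. If w = v we are done, so assume $w_1<v_1$. Since v and w both lie in $C_1(u)$,

$$h(w,v)<v_1+u_2+u_3=h(u,v).$$

By induction, some $\pi_i(w)$ and $\pi_j(v)$ with i ≠ j share a vertex x. If i = 1, then x lies on $\pi_1(u)$ and we are done.

Otherwise (∗) gives $x_1\le w_1<v_1$, so j ≠ 1 as well. Thus {i,j} = {2,3}, and (∗) gives

$$x_j\le w_j<u_j,\qquad x_i\le v_i<u_i.$$

So $x\in C_1(u)$ and $x_1\le w_1$, which forces x = w. Hence x lies on both $\pi_1(u)$ and $\pi_j(v)$. ∎

**Proof of Theorem B.** Given u and v, take i and j from Lemma 2. Follow $\pi_i(u)$ to the common vertex, then follow $\pi_j(v)$ backwards to v. Every edge points within 30° of $b_i$ or within 30° of $-b_j$. These two vectors are 60° apart, so all the edges lie in one wedge of angle 120°. ∎

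The second sentence of Theorem B also uses the known fact that this graph is plane [3]. For completeness, here is the standard argument, which goes back to Schnyder [11].

Let b be the i-successor of a, and let c be a third point of P. There is an index k = k(c) with $c_k>\max(a_k,b_k)$. Indeed, if $c\in C_i(a)$, take k = i. Otherwise take k ≠ i with $c_k>a_k$. In particular, c does not lie on the edge ab.

Now let ab and cd be edges with four distinct ends. Choose k(c) and k(d) with respect to ab, and k(a) and k(b) with respect to cd. The sets {k(a),k(b)} and {k(c),k(d)} are disjoint: for example, k(a) = k(c) = k would give $a_k>c_k>a_k$. There are only three indices, so one of these sets is a singleton. That coordinate strictly separates the two edges.

## 4. Local routing

Consider a triangulation of a point set with all angles at most α < 120°. Choose Cartesian coordinates with s = (0,0) and t = (1,0).

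> **Angle routing** [2]. At a vertex p ≠ t, let T be the last triangle incident to p whose interior is crossed by the segment st. Of the two edges of T at p, follow the one that makes the smaller angle with the positive x-direction.

Ties may be broken arbitrarily. In the degenerate case where p lies on st and st continues along an edge, follow that edge. Every vertex reached lies on st or on a crossed triangle, so the next step is always defined.

**Lemma 3.** *Each step is of one of two kinds:*

1. *it makes an angle of at most α/2 with the positive x-direction; or*
2. *it makes an angle less than α with that direction, and moves towards the x-axis without crossing it.*

**Proof.** A step along st is of kind 1. For any other step, assume by reflection that y(p) ≥ 0, and write T = pab.

The last point of st in T lies on the side ab, since otherwise st would next enter another triangle incident to p. So st reaches ab from inside T while moving to the right. Hence ab is not horizontal, p lies to the left of the line ab, and we may name the ends so that y(b) ≤ 0 ≤ y(a).

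Let c be the point where the rightward horizontal ray from p meets the line ab. Since y(c) ≥ 0 ≥ y(b), there are two possibilities.

If c lies on the side ab, then pc splits ∠apb ≤ α into two parts. The rule chooses the smaller part, so the step is of kind 1.

Otherwise a lies strictly between b and c. Then ∠cpa < ∠cpb, so the rule moves to a, and 0 ≤ y(a) < y(p). The angle ∠pab is an exterior angle of the triangle cpa, so ∠cpa < ∠pab ≤ α. The step is of kind 2. ∎

**Proof of Theorem C.**

*Upper bound.* Fold the plane by the map (x,y) ↦ (x,|y|). This fixes s and t and preserves the length of the route. By Lemma 3, every segment of the folded route has its direction in the interval [−α, α/2].

Let d be the unit vector in the middle direction, −α/4. Each folded segment makes an angle of at most 3α/4 < 90° with d. So a step of length ℓ advances the folded route by at least ℓ cos(3α/4) > 0 in direction d. In particular no vertex repeats, and the route reaches t. Its length L satisfies

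$$L\cos(3\alpha/4)\ \le\ d\cdot(t-s)\ =\ \cos(\alpha/4).$$

Thus L ≤ ρ(α). Multiplying numerator and denominator by 2 sin(3α/4) gives the second expression for ρ(α).

*Tightness.* Let 90° ≤ α < 120° and let ε > 0 be small. Place p above st and q below st so that

$$\angle pst=\tfrac{\alpha}{2}-\varepsilon,\qquad \angle qst=\tfrac{\alpha}{2}+\varepsilon,\qquad \angle pts=\alpha-\varepsilon,\qquad \angle qts=\varepsilon .$$

The quadrilateral sqtp is convex, with angle α at both s and t. Triangulate it by the diagonal pq. Each triangle has an angle α ≥ 90°, which is therefore its largest angle. The rule takes the route s, p, t. By the sine rule its length is

$$\frac{\sin(\alpha-\varepsilon)+\sin(\alpha/2-\varepsilon)}{\sin(3\alpha/2-2\varepsilon)},$$

which tends to ρ(α) as ε → 0. ∎

**Remark 1.** For α = 90°, moving s and t slightly apart makes both triangles acute without changing the route. So 1+√2 is also tight for strictly acute triangulations.

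**Remark 2.** Theorem 3 of [2] is introduced as an extension to angles larger than 90°, but its tightness clause states no lower limit on α. Some limit is necessary. For α = 60° all triangles are equilateral, so the edges have six directions, 60° apart. By Lemma 3 the route uses only directions in (−60°,60°), hence at most two adjacent ones. Projecting onto their bisector gives L ≤ 2/√3 < ρ(60°). We make no tightness claim for 60° < α < 90°.

**Remark 3.** It is only the folded route that is claimed to be angle-monotone. Triangulations with angles at most α do contain paths of width α between all pairs [6], but for α = 90° no local rule always finds them [2].
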